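\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\drar}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\pr}{pr}

\newtheorem*{principle}{Connectedness Principle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the connectedness principle for $3$-folds]{A short proof of the connectedness principle for $3$-folds in characteristic $p>5$}
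\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a threefold pair $(X,B)$, projective over a base with no residue characteristic $2$, $3$ or $5$, such that $-(K_X+B)$ is relatively nef.
Filipazzi and Waldron proved that the non-klt locus cuts a connected fiber in at most two pieces, and that two pieces occur only when the pair is, \'etale locally on the base, birational to a weak $\pp^1$-link.
We give a short proof of this theorem.
Starting from a partial resolution, it runs one klt minimal model program, and it needs the connectedness lemma only for surface singularities.
The proof also shows that the $\pp^1$-link is always standard, which they had obtained over perfect fields.
\end{abstract}

\maketitle

\section{Introduction}

The non-klt locus $\Nklt(X,B)$ of a pair is defined by local conditions, but its shape is constrained by the global geometry of the pair.
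The basic constraint is the connectedness lemma of Shokurov \cite[5.7]{Sho} and Koll\'ar \cite[Theorem 17.4]{Kol92}: in characteristic zero, if $-(K_X+B)$ is nef and big over the base of a contraction, then $\Nklt(X,B)$ has connected fibers over that base.
The projective line with two marked points shows that bigness is needed.
This example is expected to account for every failure of connectedness.

\begin{principle}
If $-(K_X+B)$ is nef over the base of a contraction $X\to S$, then each fiber of $\Nklt(X,B)\to S$ has at most two connected components.
\end{principle}

In characteristic zero, the log Calabi--Yau case is due to Shokurov, Fujino, and Koll\'ar--Kov\'acs \cite{Sho,Fuj00,KK10}.
Hacon and Han \cite{HH19} deduced the general case from termination of flips, and it was proved unconditionally by Birkar \cite{Bir24} and by Filipazzi and Svaldi \cite{FS23}.
Das \cite{Das26} has recently treated K\"ahler varieties.
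For threefolds in characteristic $p>5$, Nakamura and Tanaka \cite{NT20} proved the nef and big case.
Filipazzi and Waldron \cite{FW24} then established the principle for threefolds in positive and mixed characteristic.

The purpose of this note is to give a simpler proof of their main theorem, in the following slightly stronger form.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{FW24}}]\label{thm:main}
Let $R$ be a finite-dimensional excellent domain with a dualizing complex, such that each closed point of $\Spec(R)$ has residue characteristic $0$ or $p>5$.
Let $f\colon X\to S$ be a projective morphism of quasi-projective varieties over $R$ whose image is not a closed point with imperfect residue field.
Let $(X,B)$ be a pair of dimension at most $3$, with $B$ a $\qq$-divisor and $-(K_X+B)$ nef over $S$.
Suppose that, for some $s\in S$, the fiber $f^{-1}(s)$ is connected and $f^{-1}(s)\cap\Nklt(X,B)$ is disconnected.
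Then there is an \'etale morphism $(s'\in S')\to(s\in S)$ with $k(s')=k(s)$ such that, writing $(X',B')$ for the base change of $(X,B)$ to $S'$, the following hold:
\begin{enumerate}
\item $(X,B)$ is log canonical near $f^{-1}(s)$;
\item $f^{-1}(s)\cap\Nklt(X,B)$ and $\Nklt(X',B')$ both have exactly two connected components, and those of the former are the fibers over $s'$ of those of the latter; and
\item with $\bM=\overline{-(K_{X'}+B')}$, the generalized pair $(X',B',\bM)$ is crepant birational to a standard $\pp^1$-link over a projective $S'$-scheme $T'$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{FW24}, the link in (3) is shown to be standard when $R$ is a perfect field, by means of the vanishing theorems of \cite{BK23}; in general, only a weak link is obtained there.
The elementary Lemma \ref{lem:fibers} removes this distinction.
The assumption on $f(X)$ serves only to quote Theorem \ref{thm:mmp}, and it can be dropped by using Waldron's later result \cite[Theorem 1.2]{Wal23}.
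\end{remark}

\begin{remark}
Two proofs were available.
The one in \cite{FW24} develops adjunction and special termination for generalized pairs, and extends the birational connectedness lemma for threefolds to mixed characteristic.
It then runs one MMP to exclude a vertical non-klt locus, and three more to count the components and to prove the log canonical and plt properties.
The other proof, indicated in \cite[Remark 1.5]{FW24}, combines \cite{HH19} with the termination results of \cite{HW23}.
Besides termination, the argument of \cite{HH19} needs bounds on the lengths of extremal rays and the connectedness lemma for birational and Fano contractions of threefolds, and it ends by invoking the log Calabi--Yau case \cite[Proposition 4.37]{Kol13}.

The proof below quotes none of these results.
From the MMP, it takes only the fact that a $\qq$-factorial klt pair admits some terminating run.
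There are two main savings.
First, a numerical estimate provides in advance a klt pair whose MMP must end with a Mori fiber space, so the vertical case needs no separate MMP.
Second, the singularities are read off from a birational model which is a product with $\pp^1$, so no further MMP is run.
The dimension matters only through the results quoted in \S\ref{sec:tools}.
Thus, with \cite{BCHM} in place of Theorem \ref{thm:mmp}, the same proof works in every dimension over an algebraically closed field of characteristic zero.
\end{remark}

\begin{remark}
Several ingredients are borrowed.
The plan of reaching a Mori fiber space by an MMP directed against the non-klt divisors goes back to \cite{Sho,Fuj00,KK10}, and $-(K_X+B)$ is regarded as a nef b-divisor in \cite{Bir24,FS23,FW24}.
Lemma \ref{lem:surface} is the classical connectedness lemma for surfaces, with Koll\'ar's proof.
The estimate in Lemma \ref{lem:estimate} is familiar from proofs of Izumi's theorem, see \cite{BFJ14}.
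The closest precedent for our use of it is Birkar's approach to the vertical case, as presented in \cite[Theorem 3.1]{Das26}.
There, one runs a possibly infinite MMP with scaling, restricts to a component of the fiber, and lets the scaling number tend to zero.
The descent of $\bM$ by flattening follows \cite[Lemma 2.18]{Wit21} and \cite{FW24}.
The graded ring in Lemma \ref{lem:fibers} is that of a Seifert $\mathbb{G}_m$-bundle \cite{Kol04}.
\end{remark}

\subsection*{Structure of the paper}
In \S\ref{sec:prelim}, we state the results that we quote, recall $\pp^1$-links, and describe their fibers.
In \S\ref{sec:proof}, we first work over a local base.
After two lemmas, we construct the Mori fiber space in Proposition \ref{prop:mfs} and determine its structure in Proposition \ref{prop:link}.
Theorem \ref{thm:main} follows by spreading out.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and conventions}\label{sec:conv}
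We follow \cite{KM98,Kol13}.
All schemes are quasi-projective over a ring $R$ as in Theorem \ref{thm:main}, which may vary, and a variety is an integral such scheme.
Divisors have rational coefficients.
The coefficient of a prime divisor $P$ in $D$ is $\mu_P(D)$, and $D^{\geq1}$ is the sum of the terms of $D$ with coefficient at least $1$.
In a pair $(X,B)$, the variety $X$ is normal, $B\geq0$, and $K_X+B$ is $\qq$-Cartier; the coefficients of $B$ may exceed $1$.
A \emph{non-klt place} is a prime divisor over $X$ with log discrepancy at most $0$, and $\Nklt(X,B)$ is the union of the centers of these divisors.

By openness of ampleness, a divisor that is ample, nef, or numerically trivial on the closed fibers of a projective morphism is so on all fibers.
We often use the following observation.
\begin{itemize}
\item[($*$)] Let $Y\to Z$ be projective with connected fibers, and let $G\geq0$ be a $\qq$-Cartier divisor with $-G$ nef over $Z$.
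Then $\Supp(G)$ is a union of fibers.
\end{itemize}
Indeed, otherwise some curve in a fiber meets $\Supp(G)$ without lying in it, and $G$ is positive on that curve.

\subsection{Resolutions and the MMP}\label{sec:tools}
Projective log resolutions of a variety and a proper closed subset exist in dimension at most $3$, see \cite{CP19,KW21} and \cite[Proposition 2.14]{BMP}.
The \emph{negativity lemma} \cite[Lemma 2.16]{BMP} says that, for a projective birational morphism $\pi$ of normal varieties, a $\qq$-Cartier divisor $G$ is effective if $-G$ is $\pi$-nef and $\pi_*G\geq0$.
By \emph{flattening} \cite[Th\'eor\`eme 5.2.2]{RG71}, a projective surjective morphism of varieties becomes flat after blowing up the target and taking the strict transform.
We also need the next three statements.

\begin{theorem}\label{thm:mmp}
Let $(Y,\Gamma)$ be a $\qq$-factorial klt pair of dimension at most $3$, and let $Y\to Z$ be a projective surjective morphism of varieties.
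If $\dim Y=3$ and $Z$ is the spectrum of a field, assume that the field is perfect.
Then some $(K_Y+\Gamma)$-MMP over $Z$ terminates, with a minimal model or a Mori fiber space.
\end{theorem}

For $\dim Y\leq2$, see \cite[Theorem 1.1]{Tan18} and \cite[\S2]{BMP}.
For threefolds, this is \cite[Theorem G]{BMP} if $\dim Z>0$, and \cite[Theorem 2.13]{GNT19} over a perfect field of characteristic $p>5$.
Over a field of characteristic zero it is classical, see \cite{Kol92} and \cite[\S2.2]{KM98}.

\begin{lemma}[{\cite[Lemma 2.34]{BMP}}]\label{lem:bertini}
Let $(Y,\Delta)$ be a $\qq$-factorial klt pair of dimension at most $3$, projective over a local domain, and let $A$ be an ample divisor.
Then $(Y,\Delta+A')$ is klt for some $0\leq A'\sim_\qq A$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 10.4]{Kol13}}]\label{thm:vanishing}
Let $\pi\colon W\to\Spec(\cO)$ be a resolution of a normal two-dimensional local ring.
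Let $L$ be an integral divisor with $L\equiv_\pi K_W+\Theta+N$, where $\Theta$ has coefficients in $[0,1)$ and $N$ is $\pi$-nef.
Then $H^1(W,\cO_W(L))=0$.
\end{theorem}

Here $\Theta$ need not be exceptional, because its non-exceptional part is $\pi$-nef and can be moved into $N$.

\subsection{Generalized pairs and $\pp^1$-links}
Generalized pairs \cite{BZ16} are needed only to formulate the conclusion.
A $\qq$-Cartier divisor $M$ on a normal variety defines a b-divisor $\bM=\overline{M}$: its trace $\bM_V$ on a birational model $V$ is obtained by pulling $M$ back to a common resolution and pushing forward.
We say that $\bM$ \emph{descends} to $V$ if $\bM=\overline{\bM_V}$.
A \emph{generalized pair} $(Y,B_Y,\bM)$ over $S$ consists of a normal variety $Y$ projective over $S$, a divisor $B_Y\geq0$, and such a b-divisor with $M$ nef over $S$, such that $K_Y+B_Y+\bM_Y$ is $\qq$-Cartier.
Writing the pull-back of this divisor to a higher model $W$ as $K_W+B_W+\bM_W$, the log discrepancy of a prime divisor $P\subset W$ is $1-\mu_P(B_W)$.
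Two birational generalized pairs are \emph{crepant} if they have the same $\bM$ and the same log discrepancies.

The generalized pair is \emph{generalized plt} if all log discrepancies are non-negative, the components of $\lfloor B_Y\rfloor$ are disjoint, and, near the generic point of the center of any divisor of log discrepancy $0$, the pair $(Y,B_Y)$ has simple normal crossings and $\bM$ descends.
The last condition is automatic at the generic points of $\lfloor B_Y\rfloor$.

\begin{definition}[\cite{FW24}]\label{def:link}
Let $(Y,D_1+D_2+\Delta,\bM)$ be a generalized pair over $S$, where $D_1\neq D_2$ are prime divisors and $\lfloor\Delta\rfloor=0$.
A proper surjective $S$-morphism $h\colon Y\to T$ makes it a \emph{weak $\pp^1$-link} if:
\begin{enumerate}
\item $K_Y+D_1+D_2+\Delta\sim_{\qq,h}0$;
\item for some birational model $g\colon W\to T_1$ of $h$, the b-divisor $\bM$ descends to $W$, and $\bM_W\sim_\qq g^*N$ for a $\qq$-Cartier divisor $N$ on $T_1$;
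\item $h$ maps $D_1$ and $D_2$ isomorphically onto $T$;
\item the generalized pair is generalized plt; and
\item all fibers of $h$ have pure dimension $1$, and the generic one is $\pp^1$.
\end{enumerate}
The link is \emph{standard} if, moreover, $(Y_t)_{\mathrm{red}}\cong\pp^1_{k(t)}$ for all $t\in T$.
\end{definition}

\begin{lemma}\label{lem:fibers}
Let $h\colon Y\to T$ be a projective morphism of normal varieties with generic fiber $\pp^1$.
Let $D_1$ and $D_2$ be disjoint sections which are $\qq$-Cartier and $h$-ample, with $D_1-D_2\sim_{\qq,h}0$.
Then $(Y_t)_{\mathrm{red}}\cong\pp^1_{k(t)}$ for all $t\in T$.
\end{lemma}

\begin{proof}
We may assume that $T=\Spec(\cO)$ is local, with closed point $t$ and function field $K$.
Let $m>0$ be the least integer such that $m(D_1-D_2)=\divi(u)$ for some rational function $u$.
Since $D_1$ and $D_2$ are disjoint and ample, $u$ defines a finite surjective morphism $Y\to\pp^1_T$.
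On the generic fiber, $u=ax^m$ with $a\in K^*$, where $x$ is a coordinate with its zero on $D_1$ and its pole on $D_2$.
Thus $Y\setminus D_2=\Spec(C)$, where $C$ is the integral closure of $\cO[u]$ in $K[x]$.
As $\cO[u]$ is a graded subring of $K[x]$, so is $C$ \cite[Theorem 2.3.2]{HS06}.
As $\cO[u]$ is normal, $C\cap K[u]=\cO[u]$.

Let $y\in C$ be homogeneous of degree $n$.
Then $y^m=cu^n$ with $c\in\cO$.
If $c$ is not a unit, $y$ is nilpotent in $C\otimes k(t)$.
If $c$ is a unit, then $\divi(y)=n(D_1-D_2)$, so $m$ divides $n$ and $y\in\cO[u]$.
Hence $k(t)[u]\to(C\otimes k(t))_{\mathrm{red}}$ is surjective.
The same holds on $Y\setminus D_1$ with $u^{-1}$.
So $(Y_t)_{\mathrm{red}}\to\pp^1_{k(t)}$ is a surjective closed immersion, and therefore an isomorphism.
\end{proof}

\section{Proof of the main statement}\label{sec:proof}

Until \S\ref{sec:main}, we work in the following local situation.

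\begin{setting}\label{setting}
The base $S$ is the spectrum of a local ring $R$ as in Theorem \ref{thm:main}, with closed point $s$.
The pair $(X,B)$ has dimension at most $3$ and is projective and surjective over $S$.
If $\dim X=3$ and $R$ is a field, then $R$ is perfect.
The divisor $-(K_X+B)$ is nef over $S$, the fiber $X_s$ is connected, and
\[
\Nklt(X,B)=Z_1\sqcup Z_2
\]
with $Z_1$ and $Z_2$ closed and non-empty.
A non-klt place has \emph{type $i$} if its center on $X$ lies in $Z_i$.
\end{setting}

A \emph{model} is a normal variety $V$, projective over $S$, with a birational map to $X$ over $S$.
Its closed fiber $V_s$ is connected by Zariski's main theorem, and it meets every non-empty closed subset of $V$.
We put $\bM=\overline{-(K_X+B)}$, choose canonical divisors compatibly, and define $B_V$ and $D_V$ by
\begin{equation}\label{eq:cy}
K_V+B_V+\bM_V=0,\qquad D_V=B_V^{\geq1}.
\end{equation}
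A prime divisor $P\subset V$ has log discrepancy $1-\mu_P(B_V)$ with respect to $(X,B)$.
So the components of $D_V$ are the non-klt places that appear on $V$, and each of them has a type.
If $B_V\geq0$, then $(V,B_V,\bM)$ is a generalized pair crepant to $(X,B,\bM)$.

\subsection{Connectedness in codimension two}
The next lemma is the only connectedness statement that we use.

\begin{lemma}\label{lem:surface}
Let $\eta$ be a point of codimension $2$ on a model $V$, and assume that $B_V$ is effective near $\eta$.
Then all components of $D_V$ through $\eta$ have the same type.
In particular, if $V$ is $\qq$-factorial and $B_V\geq0$, components of $D_V$ of different types are disjoint.
\end{lemma}

\begin{proof}
Take a regular model dominating $V$ and $X$, and let $W$ be its base change to $\Spec(\cO_{V,\eta})$.
Write $\lfloor B_W\rfloor=F-E$, with $F$ and $E$ effective and without common components.
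Then $\Supp(F)=\Supp(D_W)$, and $E$ is exceptional over $V$.
By \eqref{eq:cy}, we have $E-F=K_W+\{B_W\}+\bM_W$, and $\bM_W$ is nef over $V$.
So Theorem \ref{thm:vanishing} gives a surjection
\[
\cO_{V,\eta}=H^0(W,\cO_W(E))\longrightarrow H^0(F,\cO_F(E)).
\]
Every connected component of $F$ contributes a non-zero direct summand to the target.
A cyclic module over a local ring is indecomposable, so $F$ is connected.
Its image in $X$ therefore lies in a single $Z_i$.

For the last claim, two distinct $\qq$-Cartier prime divisors that meet have a common point of codimension $2$.
\end{proof}

\subsection{An estimate along the closed fiber}
The following lemma will determine which MMP to run.

\begin{lemma}\label{lem:estimate}
Let $A$ and $D$ be $\qq$-Cartier divisors on a model $Y$, with $D$ effective and non-zero.
Then there is a rational number $\epsilon>0$ with the following property.
If $p\colon W\to Y$ is a morphism of models and $G\geq p^*D$ is a $\qq$-Cartier divisor such that $\epsilon p^*A-G$ is nef over $S$, then $W_s\subset\Supp(G)$.
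\end{lemma}

\begin{proof}
We may replace $Y$ and $W$ by higher models and pull back the divisors.
Thus, we may assume that $Y$ is regular and that $Y_s$ is either a divisor or all of $Y$.
If $Y_s$ is a point, it lies in $\Supp(D)$ and we are done.
Otherwise, fix an ample divisor $H$ on $Y$ and, for each irreducible component $P$ of $Y_s$, put $\deg_P(L)=L\cdot H^{\dim P-1}\cdot P$.
For a prime divisor $Q\neq P$, we have $\deg_P(Q)\geq0$, with strict inequality if $Q$ meets $P$.

Let $\epsilon>0$ be arbitrary for now, and let $G$ be as in the statement.
An ample divisor on $W$ is $\qq$-linearly equivalent to an effective one not containing the strict transform of $P$, so its push-forward has $\deg_P\geq0$.
By taking limits, the same is true for nef divisors.
Hence
\begin{equation}\label{eq:degree}
\deg_P(p_*G)\leq\epsilon\deg_P(A).
\end{equation}
If $P=Y$, the left side is at least $\deg_P(D)>0$, so no such $G$ exists when $\epsilon$ is small.

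Now let $Y_s$ be a divisor, and put $g_Q=\mu_Q(p_*G)\geq0$.
For $Q\neq P$, \eqref{eq:degree} gives
\[
g_Q\deg_P(Q)\leq\epsilon\deg_P(A)-g_P\deg_P(P).
\]
So there is a constant $c$, independent of $\epsilon$, $W$ and $G$, such that
\[
g_Q\leq c\,(\epsilon+g_P)
\]
whenever $P$ is a component of $Y_s$ and $Q\neq P$ is a component of $Y_s\cup\Supp(D)$ meeting $P$.
Suppose that $g_P=0$ for some component $P$ of $Y_s$.
As $Y_s$ is connected, a chain of distinct components of $Y_s$ leads from $P$ to a component $Q$ of $D$.
Applying the inequality along the chain, we get $0<\mu_Q(D)\leq g_Q\leq c'\epsilon$, where $c'$ depends only on $c$ and the number of components of $Y_s$.
This is impossible for small $\epsilon$.

For such $\epsilon$, we conclude that $Y_s\subset p(\Supp(G))$.
Since $-G$ is $p$-nef, ($*$) shows that $W_s\subset\Supp(G)$.
\end{proof}

\subsection{The Mori fiber space}

\begin{proposition}\label{prop:mfs}
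There are a $\qq$-factorial model $Y$ with $B_Y\geq0$ and a Mori fiber space $h\colon Y\to T$ over $S$ such that $D_Y$ dominates $T$ and has components of both types.
\end{proposition}

\begin{proof}
{\bf Step 1:} We construct a starting model, in the manner of a dlt modification.

On a log resolution $W$ of $(X,B)$, write $B_W=D_W+\Delta_W-E_W$, where $\Delta_W$ collects the coefficients in $(0,1)$ and $-E_W$ the negative ones.
Then $E_W$ is exceptional over $X$.
By Theorem \ref{thm:mmp}, a $(K_W+\Delta_W)$-MMP over $X$ ends with a $\qq$-factorial klt minimal model $(Y,\Delta)$.
Put $D=D_Y$, and let $E$ be the push-forward of $E_W$.
Then $E-D\equiv_X K_Y+\Delta$ is nef over $X$, so $D-E\geq0$ by the negativity lemma.
Thus $E=0$ and $B_Y=\Delta+D$.
Since $(Y,\Delta)$ is klt, $\Supp(D)$ maps onto $\Nklt(X,B)$, so $D$ has components of both types.

{\bf Step 2:} We run an MMP over $S$.

Take an ample divisor $A$ on $Y$, and rescale it so that Lemma \ref{lem:estimate} holds for $A$ and $D$ with $\epsilon=1$.
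As $Y$ dominates $X$, the divisor $\bM_Y+A$ is ample.
By Lemma \ref{lem:bertini} and \eqref{eq:cy}, there is a klt pair $(Y,\Gamma)$ with
\[
K_Y+\Gamma\sim_\qq K_Y+\Delta+\bM_Y+A=A-D.
\]
Run a terminating $(K_Y+\Gamma)$-MMP over $S$.
Let $Y'$ be any model that occurs in it, and let $A'$ and $D'=D_{Y'}$ be the push-forwards of $A$ and $D$.
Since $B_{Y'}\geq0$, components of $D'$ of different types are disjoint by Lemma \ref{lem:surface}.

Let $p\colon W\to Y$ and $q\colon W\to Y'$ be a common resolution.
The negativity lemma gives $q^*(A'-D')\leq p^*(A-D)$, because the MMP is $(A-D)$-negative.
It also gives $p^*A\leq q^*A'$, because $A$ is nef.
Therefore
\begin{equation}\label{eq:sandwich}
p^*D\leq G\leq q^*D',\qquad\text{where }G\coloneqq p^*A-q^*(A'-D').
\end{equation}

{\bf Step 3:} We show that $D'$ always has components of both types.

Otherwise, some divisorial contraction, with target $Y'$, contracts the last component $P$ of one type.
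Its exceptional locus is $P$, which is disjoint from the components of the other type.
So the image of $P$ is disjoint from $D'$.
But $p^*D\leq q^*D'$ shows that this image lies in $\Supp(D')$, a contradiction.

{\bf Step 4:} We show that the MMP ends with the required Mori fiber space.

Let $Y'$ be the last model.
If $A'-D'$ is nef over $S$, then so is $p^*A-G$.
By \eqref{eq:sandwich} and the choice of $A$, we get $W_s\subset\Supp(G)$, and hence $Y'_s\subset\Supp(D')$.
Then the two types split $Y'_s$ into two disjoint non-empty closed subsets, which is absurd.
So there is a Mori fiber space $Y'\to T$ for which $D'-A'$ is relatively ample.
As $A'$ is $\qq$-linearly equivalent to an effective divisor, $-A'$ is not ample on the generic fiber.
Thus $D'$ dominates $T$.
\end{proof}

\begin{proposition}\label{prop:link}
Let $h\colon Y\to T$ be as in Proposition \ref{prop:mfs}, and write $B_Y=D_1+D_2+\Delta$, where $D_i$ is the part of $D_Y$ of type $i$.
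Then:
\begin{enumerate}
\item[(a)] $D_1$ and $D_2$ are disjoint $h$-ample sections with coefficient $1$, and the generic fiber of $h$ is $\pp^1$;
\item[(b)] $K_Y+B_Y\sim_{\qq,h}0$ and $D_1-D_2\sim_{\qq,h}0$;
\item[(c)] $\bM$ satisfies condition (2) of Definition \ref{def:link}; and
\item[(d)] $D_1$ and $D_2$ are the only non-klt places of $(X,B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $\rho(Y/T)=1$, a prime divisor on $Y$ is ample, anti-ample or numerically trivial over $T$.
Restricting to the generic fiber, we see that the horizontal ones are ample and the vertical ones are numerically trivial.
By ($*$), a vertical prime divisor is a union of fibers, so it meets every horizontal one.
Now $D_1$ and $D_2$ are non-zero, they are disjoint by Lemma \ref{lem:surface}, and one of them has a horizontal component.
It follows that all components of both are horizontal.
So each $D_i$ is $h$-ample, and the other one contains no curve in a fiber.
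Thus both are finite over $T$, and the generic fiber $C$ is a regular curve over $K=k(T)$ with $H^0(C,\cO_C)=K$.

Taking degrees on $C$ in \eqref{eq:cy}, we obtain
\[
2-2h^1(C,\cO_C)=\deg D_1|_C+\deg D_2|_C+\deg\Delta|_C+\deg\bM_Y|_C.
\]
The first two terms on the right are at least $1$.
The other two are non-negative; for the last one, note that $C$ is also the generic fiber of a higher model on which $\bM$ is nef.
Hence $h^1(C,\cO_C)=0$, the divisor $\Delta$ is vertical, $\deg\bM_Y|_C=0$, and each $D_i$ is a prime divisor with coefficient $1$ and degree $1$ over $T$.
Being finite and birational over the normal variety $T$, it is a section.
Finally, $C$ has genus $0$ and a rational point, so $C\cong\pp^1_K$.
We fix a coordinate $x$ on $C$ with its zero on $D_1$ and its pole on $D_2$.

(b) Both divisors have degree $0$ on $C$, so they are $\qq$-linearly equivalent to vertical divisors.
If $P$ is a vertical prime divisor, then $L=P|_{D_1}$ is an effective $\qq$-Cartier divisor on $D_1\cong T$.
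As $P$ is a union of fibers, $h^*L$ has support $P$.
So $P$ is a multiple of $h^*L$.

(c) Take a model dominating $X$ and $Y$, flatten it over $T$, pull it back to a resolution $T_1$ of the new base, and normalize.
We get a model $W$, to which $\bM$ descends, and a morphism $g\colon W\to T_1$ with connected fibers that maps every vertical prime divisor onto a divisor.
Since $\deg\bM_W|_C=0$, we have $\bM_W\sim_\qq F$ with $F$ vertical.
Let $N$ be the smallest divisor on $T_1$ such that $G=g^*N-F$ is effective.
Then $-G$ is $g$-nef, so $\Supp(G)$ is a union of fibers by ($*$).
By the minimality of $N$, it contains no fiber over a point of codimension $1$.
Thus $G=0$ and $\bM_W\sim_\qq g^*N$.

(d) Let $T_2\to T_1$ be a projective birational morphism with $T_2$ regular.
The coordinate $x$ makes $V=\pp^1_{T_2}$ a model; let $\pr\colon V\to T_2$ be the projection.
By (c), $\bM$ differs from the pull-back of $\overline{N}$ by a rational multiple of a principal b-divisor, so it descends to $V$.
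Hence $(V,B_V)$ and $(X,B)$ have the same log discrepancies.
The horizontal part of $B_V$ was found in (a), so
\[
B_V=\{x=0\}+\{x=\infty\}+\pr^*\Theta_{T_2}
\]
for a divisor $\Theta_{T_2}$, whose push-forward to $T_1$ is $\Theta_{T_1}$.
Choose $T_2$ to be a log resolution of $(T_1,\Theta_{T_1})$.
Then $B_V$ has simple normal crossing support.

Suppose that a component $P$ of $\Theta_{T_2}$ has coefficient at least $1$.
Then $B_V$ is effective near the generic points of $\pr^{-1}(P)\cap\{x=0\}$ and $\pr^{-1}(P)\cap\{x=\infty\}$.
Lemma \ref{lem:surface}, applied at these two points, shows that $\pr^{-1}(P)$ has both type $1$ and type $2$, which is impossible.
So $D_V$ consists of two disjoint divisors with coefficient $1$.
As $B_V$ has simple normal crossing support, every other prime divisor over $V$ has positive log discrepancy \cite[Corollary 2.11]{Kol13}.
\end{proof}

\subsection{Main proof}\label{sec:main}

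\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1:} We reduce to Setting \ref{setting}.

Log resolutions are preserved by \'etale base change and localization, and hence so are the non-klt locus and the non-log canonical locus.
Let $r\geq2$ be the number of connected components of $f^{-1}(s)\cap\Nklt(X,B)$.
A finite algebra over a henselian local ring is a product of local rings.
Applying this to the Stein factorization of $\Nklt(X,B)\to S$, as in \cite[4.38]{Kol13}, we find an affine \'etale neighborhood $(s'\in S')$ with $k(s')=k(s)$ such that $\Nklt(X',B')$ is a disjoint union of $r$ closed subsets, whose fibers over $s'$ are these $r$ components.
The scheme $X'$ is normal, and only one of its connected components meets the fiber over $s'$.
After shrinking $S'$, it is therefore integral.

Let $R_0$ be the image of $\cO_{S',s'}$ in $k(X')$, and let $(X_0,B_0)$ be the base change of $(X',B')$ to $\cO_{S',s'}$.
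Then $R_0$ is an excellent local domain with a dualizing complex, in which $2$, $3$ and $5$ are units, and $X_0\to\Spec(R_0)$ is projective and surjective.
If $R_0$ is a field, then $R_0=k(s)$ and $s$ is the generic point of $f(X)$.
In that case, either $s$ is closed and $k(s)$ is perfect by assumption, or $\dim X_0<\dim X\leq3$.
Let $Z_1$ be the restriction to $X_0$ of one of the $r$ closed subsets, and let $Z_2$ be that of the union of the others.
Then $(X_0,B_0)$ is as in Setting \ref{setting}.

{\bf Step 2:} We apply the local results and spread out.

By Propositions \ref{prop:mfs} and \ref{prop:link}, the pair $(X_0,B_0)$ has exactly two non-klt places, both of log discrepancy $0$.
This proves (1), and it shows that $r=2$.

The proof of Proposition \ref{prop:link} produces finitely many varieties projective over $\cO_{S',s'}$, together with finitely many morphisms, divisors and $\qq$-linear equivalences.
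After shrinking $S'$, all of these extend over $S'$, compatibly with \eqref{eq:cy}, and the $D_i$ remain sections.
Normality, regularity, simple normal crossings, the $\qq$-Cartier property, effectivity, relative ampleness and disjointness are open conditions.
By properness, they persist after shrinking $S'$ again.
In particular, $\bM$ still descends to $V$, the support of $B_V$ still has simple normal crossings, and $D_V=\{x=0\}+\{x=\infty\}$.
We obtain a morphism $h'\colon Y'\to T'$ of normal varieties projective over $S'$, and a generalized pair $(Y',B_{Y'},\bM)$ crepant to $(X',B',\bM)$, for which (a)--(d) of Proposition \ref{prop:link} hold.

By (d), $\Nklt(X',B')$ is the union of the centers of $D_1$ and $D_2$.
These are irreducible, so they are the two closed subsets of Step 1, which proves (2).
Conditions (1), (2), (3) and (4) of Definition \ref{def:link} follow from (b), (c), (a) and (d), respectively.
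By (a), (b) and Lemma \ref{lem:fibers}, every reduced fiber of $h'$ is $\pp^1$.
So condition (5) holds and the link is standard, which proves (3).
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BK23]{BK23}
F.~Bernasconi and J.~Koll\'ar, \emph{Vanishing theorems for threefolds in characteristic $p>5$}, Int. Math. Res. Not. IMRN (2023), no.~4, 2846--2866.

\bibitem[BMP+23]{BMP}
B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{138} (2023), 69--227.

\bibitem[Bir24]{Bir24}
C.~Birkar, \emph{On connectedness of non-klt loci of singularities of pairs}, J. Differential Geom. \textbf{126} (2024); arXiv:2010.08226.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

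\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[BFJ14]{BFJ14}
S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{A refinement of Izumi's theorem}, Valuation theory in interaction, Eur. Math. Soc., Z\"urich, 2014, 55--81.

\bibitem[CP19]{CP19}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem[Das26]{Das26}
S.~Das, \emph{Connectedness principle in the complex analytic setting}, arXiv:2611.34654 (2026).

\bibitem[FS23]{FS23}
S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023), Paper No.~e33.

\bibitem[FW24]{FW24}
S.~Filipazzi and J.~Waldron, \emph{Connectedness principle for $3$-folds in characteristic $p>5$}, Michigan Math. J. \textbf{74} (2024), no.~4, 675--701.

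\bibitem[Fuj00]{Fuj00}
O.~Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[GNT19]{GNT19}
Y.~Gongyo, Y.~Nakamura, and H.~Tanaka, \emph{Rational points on log Fano threefolds over a finite field}, J. Eur. Math. Soc. \textbf{21} (2019), 3759--3795.

\bibitem[HH19]{HH19}
C.~D.~Hacon and J.~Han, \emph{On a connectedness principle of Shokurov--Koll\'ar type}, Sci. China Math. \textbf{62} (2019), 411--416.

\bibitem[HW23]{HW23}
C.~D.~Hacon and J.~Witaszek, \emph{On the relative minimal model program for fourfolds in positive and mixed characteristic}, Forum Math. Pi \textbf{11} (2023), Paper No.~e10.

\bibitem[HS06]{HS06}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge University Press, 2006.

\bibitem[Kol92]{Kol92}
J.~Koll\'ar (ed.), \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

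\bibitem[Kol04]{Kol04}
J.~Koll\'ar, \emph{Seifert $G_m$-bundles}, arXiv:math/0404386 (2004).

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol.~200, Cambridge University Press, 2013.

\bibitem[KK10]{KK10}
J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

\bibitem[KW21]{KW21}
J.~Koll\'ar and J.~Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162 (2021).

\bibitem[NT20]{NT20}
Y.~Nakamura and H.~Tanaka, \emph{A Witt Nadel vanishing theorem for threefolds}, Compos. Math. \textbf{156} (2020), 435--475.

\bibitem[RG71]{RG71}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

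\bibitem[Sho92]{Sho}
V.~V.~Shokurov, \emph{Three-dimensional log perestroikas}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Tan18]{Tan18}
H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 345--376.

\bibitem[Wal23]{Wal23}
J.~Waldron, \emph{Mori fibre spaces for $3$-folds over imperfect fields}, arXiv:2303.00615 (2023).

\bibitem[Wit21]{Wit21}
J.~Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. \textbf{381} (2021), 1309--1344.

\end{thebibliography}

\end{document}
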